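\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\fS{\mathfrak{S}}
\def\h{\hbar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}

\title{Multiplication kernels for difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that general linear $q$-difference and elliptic difference equations, with arbitrarily many accessory parameters, have holonomic multiplication kernels. This was predicted by Kontsevich and Odesskii. More generally, we attach a kernel to a quantized rational Poisson surface and a very ample linear system on it. The kernel quantizes addition on the Jacobians of the spectral curves, and we show that it is unique, holonomic and associative. We also extend the multiplication formula from scalar equations to general modules with the same singularities.
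\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Informal explanation of the problem}

Consider a family of linear operators in one variable
$$L_\lambda=L_0+\lambda_1L_1+\dots+\lambda_gL_g,$$
in which the singularities are fixed and the accessory parameters $\lambda_i$ are free. Let $\phi_\lambda$ be a suitably normalized solution of $L_\lambda\phi=0$. A multiplication formula is an identity
\begin{equation}\label{mult}
\phi_\lambda(x_1)\cdots\phi_\lambda(x_{g+1})=\int K(x_1,\dots,x_{g+1};y_1,\dots,y_g)\,\phi_\lambda(y_1)\cdots\phi_\lambda(y_g)\,dy
\end{equation}
in which $K$ does not depend on $\lambda$. The product formula for Bessel functions is an example with $g=1$.

In the semi-classical limit $L_\lambda$ becomes a curve of genus $g$ on a Poisson surface. Formula (\ref{mult}) then says that $g+1$ points of this curve are linearly equivalent to $g$ points plus a fixed point at infinity. The problem is whether this algebraic correspondence has an algebraic quantization, that is, whether $K$ satisfies a holonomic system of equations with algebraic coefficients.

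Kontsevich and Odesskii \cite{KO} posed this problem. They found kernels for second order differential equations on $\P^1$ and for one family of third order. In Sections 4.3 and 4.4 of their paper they predicted that holonomic kernels exist in general, and that this remains true when differential operators are replaced by the quantum torus or by a Sklyanin algebra. For differential equations the prediction belongs to the geometric Langlands correspondence for $GL_r$. For difference equations that theory is not available. We prove the prediction for difference equations of arbitrarily high order and genus with general singularities.

\subsection{The result for $q$-difference equations}

Let $A_q$ be the algebra with invertible generators $X,Y$ and the relation $YX=qXY$. Let $\Pi$ be a smooth convex lattice polygon, so that the primitive edge vectors at each vertex form a basis of $\Z^2$. Suppose that $\Pi$ has $g\ge1$ interior lattice points and a side of lattice length at least $2$. Put
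$$L_0=\sum_{(i,j)\in\partial\Pi}f_{ij}X^iY^j,$$
and let $L_1,\dots,L_g$ be the interior monomials. For the rectangle $[0,s]\times[0,r]$ we get the general $q$-difference equation of order $r$ with coefficients of degree $s$, and $g=(r-1)(s-1)$.

We write $L(y_a)$ for the operator $L$ acting in the variable $y_a$, and put
$$\Delta_0=\det\big(L_j(y_a)\big)_{1\le a,j\le g},\qquad E_\lambda=A_q/A_qL_\lambda .$$
Functions are encoded by modules with a cyclic vector, and integration by the tensor product.

{\bf Theorem 1.2.1.} Let $q$ and the $f_{ij}$ be algebraically independent over $\Q$. For every $n>g$ there is an $(A_q^{\otimes n},A_q^{\otimes g})$-bimodule $K_n$, generated by an $\fS_n\times\fS_g$-invariant vector $v_n$, with the following properties.

{\bf 1.} $K_n$ is holonomic: its Gelfand--Kirillov dimension is at most $n+g$.

{\bf 2.} For all $\lambda\in\C^g$ outside a countable union of hypersurfaces, the rule $1\mapsto v_n\Delta_0\otimes1$ defines an embedding
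$$E_\lambda^{\otimes n}\hookrightarrow K_n\otimes_{A_q^{\otimes g}}E_\lambda^{\otimes g}.$$

{\bf 3.} The submodule of $K_n\otimes_{A_q^{\otimes g}}K_m$ generated by $v_n\Delta_0\otimes v_m$ maps onto $K_{n+m-g}$, and this vector goes to $v_{n+m-g}$.

Property {\bf 2} with $n=g+1$ is formula (\ref{mult}), with $K=v_{g+1}\Delta_0$. In property {\bf 3} the $g$ outputs of $K_n$ are joined to $g$ of the inputs of $K_m$, and the property expresses associativity. If the integral is understood as a stationary phase expansion, the surjection becomes an equality (Theorem 5.2.1).

The same result holds for Sklyanin algebras and operators of any degree $d\ge3$ (Theorem 6.2.1). Both are special cases of theorems about an arbitrary quantization of a rational surface. In that generality we also prove a multiplication formula for modules which are not given by an operator $L_\lambda$ (Theorem 5.3.1). It is a form of the Hecke eigenproperty expected in \cite[Remark 4.3.3]{KO}.

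{\bf Remark 1.2.1.} Several questions from \cite{KO} are not answered here. We do not write the kernels as explicit hypergeometric integrals, and we do not treat the particular generating series of \cite[Conjecture 4.3.1]{KO}. Non-smooth polygons, irrational surfaces and special values of the parameters are also not covered.

\subsection{Relations to earlier work}

For differential equations, the model statement is the construction of Hecke eigensheaves from symmetric powers of a local system \cite{Dr,FGV}. An explicit analytic kernel in rank two on $\P^1$ was found by Gaiotto and proved in \cite{KR}. For elliptic difference equations with one accessory parameter, a kernel function in three variables comes from the work of Razamat and Sabag \cite{RS,NNR}. We know of no earlier construction for general difference equations.

Several of our tools are known. The noncommutative Cramer rule is due to Enriquez and Rubtsov \cite{ER} and to Babelon and Talon \cite{BT}. Moduli of difference equations as modules on noncommutative surfaces were developed by Okounkov and Rains \cite{OR,Ra}. Formal quantizations of Fourier--Mukai transforms are studied in \cite{ABP}, the role of opers in such transforms in \cite{FT}, and formal quantizations of Lagrangians in \cite{DS}. We use Arinkin's computation of cohomology on compactified Jacobians \cite{Ar}.

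Formal constructions give a power series in $\h$, and do not show that it satisfies enough algebraic equations. The new step is to let the singularities vary together with the accessory parameters. The spectral curves then fill a projective space in which the bad curves have codimension two. This bounds the growth of the module generated by the kernel, which gives holonomicity. It also makes the kernel unique, which gives associativity.

\subsection{Content of the paper}

In Section 2 we describe the operators and the semi-classical kernel. In Section 3 we prove that the formal kernel is unique and construct it. In Section 4 we prove that it is holonomic. Section 5 contains the multiplication formulas and associativity. In Section 6 we specialize to concrete algebras and prove Theorem 1.2.1.

\section{Quantized surfaces and spectral curves}

\subsection{The boundary curve}

Put $R=\C[[\h]]$. A {\it quantization} of a smooth variety is a Zariski sheaf $\cA$ of flat, $\h$-adically complete $R$-algebras with $\cA/\h=\cO$. Tensor products of sheaves are $\h$-adically completed. We use the standard properties of coherent $\cA$-modules (see \cite[Chapter 1]{KS}): they are noetherian, and Nakayama's lemma and Serre's vanishing theorem hold for them. If $H^2(\cO)=0$, every line bundle lifts to a locally free left module.

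Let $S$ be a smooth projective rational surface over $\C$, and let $\cA$ be a quantization of $S$ with non-zero Poisson bracket. The zero divisor $D$ of the bracket is anticanonical. It may be singular or non-reduced. The following fact is well known (compare \cite{VdB}).

{\bf Lemma 2.1.1.} There is a two-sided ideal $\cI\subset\cA$, locally generated on either side by a lift of an equation of $D$, such that $\cA/\cI$ is commutative and flat over $R$.

{\bf Proof.} Take an affine open set with \'etale coordinates, and lift them to sections $s,t$ of $\cA$. Let $\h I$ be the ideal generated by all commutators. The left and right actions of $\cO$ on $I/\h I$ agree, and $(a,b)\mapsto\h^{-1}[a,b]$ is an alternating biderivation with values in this module. Hence $\h^{-1}[s,t]$ generates $I/\h I$, and by Nakayama's lemma it generates $I$ on either side. Its reduction $\{s,t\}$ is an equation of $D$. This is not a zero divisor, so the quotient is flat. $\square$

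Let $\hat D$ be the formal curve $(D,\cA/\cI)$. We have $H^0(\cO_{\hat D})=R$ and $H^1(\cO_{\hat D})\cong R$. We fix an $R$-point $\hat u$ of $\hat D$, with reduction $u\in D$, and regard it also as an $\cA$-module which is free of rank one over $R$.

\subsection{Operators and accessory parameters}

Let $\beta$ be a very ample line bundle on $S$ whose curves have arithmetic genus $g\ge1$. Put $b=\beta\cdot D>0$. On a smooth curve in $|\beta|$ the bundle $\beta$ is very ample of degree $2g-2+b$. It follows that $b\ge3$ and $H^1(S,\beta)=0$.

Let $P\subset|\beta|$ be the space of curves through $u$. Its dimension is $g+b-2\ge2$. Let $P^\circ\subset P$ consist of the integral curves which are not contained in $D$, and which are smooth or have a single node different from $u$. Throughout the paper we assume that
\begin{equation}\label{star}
\operatorname{codim}_P(P\setminus P^\circ)\ge2 .
\end{equation}

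{\bf Lemma 2.2.1.} Condition (\ref{star}) holds if $u$ is a general point of an irreducible component $C$ of $D_{\rm red}$ with $\beta\cdot C\ge2$.

{\bf Proof.} The singular curves in $|\beta|$ form an irreducible variety. If it is a hypersurface, its general member has exactly one node. Such a member is irreducible, because very ample divisors are $2$-connected except on scrolls and on the Veronese surface \cite{VV}, and in those cases $g=0$. So the curves which are reducible or have worse singularities form a set of codimension at least $2$ in $|\beta|$.

A component of this set lies in $P$ for general $u$ only if all its members contain $C$. Since $C$ is not a line, such a component has codimension at least $3$. Finally, the curves singular at $u$ have codimension $2$ in $P$, and only finitely many integral curves lie in $D$. $\square$

Choose a locally free left module $\cA_\beta$ lifting $\beta^{-1}$, and let $\cA_\beta^*$ be the dual right module. Our operators are the elements of
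$$V=\{L\in\Hom(\cA_\beta,\cA):\ \hat u(L)=0\}.$$
This free $R$-module contains $W=\Hom(\cA_\beta,\cI)$ as a direct summand. For a curve $\Sigma\in|\beta|$ we have $W/\h=H^0(S,\beta\otimes\omega_S)=H^0(\Sigma,\omega_\Sigma)$, so $W$ has rank $g$.

Let $\hat P$ and $\hat Q$ be the formal projective spaces of lines in $V$ and in $V/W$, with reductions $P$ and $Q$. The image of $L$ in $\hat Q$ is its restriction to $\hat D$, and we call it the {\it singularity data} of $L$. The map $P^\circ\to Q$ is smooth, and
\begin{equation}\label{cot}
\Omega^1_{P^\circ/Q}\cong\cO_P(-1)^{\oplus g}.
\end{equation}

Fix a basis $L_1,\dots,L_g$ of $W$. Locally on $\hat Q$, let $L_0$ be a lift to $V$ of a generator of the tautological line. The coefficients in $L_\lambda=L_0+\sum\lambda_iL_i$ are then coordinates on the fibres of $\hat P^\circ\to\hat Q$. In formulas we trivialize $\cA_\beta$ locally, so that operators become sections of $\cA$. The formulas do not depend on these local choices. Put
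$$\Delta_i(y)=(-1)^i\det\big(L_j(y_a)\big)_{1\le a\le g,\ 0\le j\le g,\ j\ne i},\qquad i=0,\dots,g .$$
Entries from different rows commute, so these determinants are well defined.

{\bf Lemma 2.2.2} (\cite{ER,BT}). Let the $\lambda_i$ be central. If $L_\lambda(y_a)e=0$ for $a=1,\dots,g$, then $\Delta_ie=\lambda_i\Delta_0e$. The same holds for right modules.

{\bf Proof.} Replace the $i$-th column of $\Delta_0$ by $L_\lambda$. The result is $\lambda_i\Delta_0-\Delta_i$. Expansion along this column shows that it kills $e$. $\square$

\subsection{The semi-classical kernel}

Fix $n>g$ and put $N=n+g$. Let $X_n$ be the smooth variety of tuples $(\Sigma,x_1,\dots,x_n,y_1,\dots,y_g)$, where $\Sigma\in P^\circ$ and all the points are smooth points of $\Sigma$. Define the subscheme $\Lambda_n\subset X_n$ by the linear equivalence
$$x_1+\dots+x_n\sim y_1+\dots+y_g+(n-g)u .$$

{\bf Lemma 2.3.1.} For every $\Sigma\in P^\circ$ the fibre $\Lambda_{n,\Sigma}$ is an integral local complete intersection of dimension $n$. It dominates both $\Sigma^n$ and $\Sigma^g$.

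{\bf Proof.} Put $Z=\sum x_a$ and $Z'=\sum y_j$. The pairs $(Z,Z')$ with $H^1(\cO(Z))=0$ form a smooth family over an open subset of $\Sym^g\Sigma$, whose fibres are open in $\P^{n-g}$. So they form an irreducible variety of dimension $n$, and it dominates both symmetric powers.

Suppose that $h^1(\cO(Z))=i>0$. Then $Z'$ is contained in the divisor of every section from an $i$-dimensional subspace of $H^0(\omega_\Sigma(-u))\cong\C^{g-1}$. One section allows finitely many $Z'$, so these $Z'$ depend on at most $g-1-i$ parameters. The divisor $Z$ moves in a linear system of dimension $n-g+i$. Hence such pairs have dimension at most $n-1$.

Since $\Lambda_{n,\Sigma}$ is cut out by $g$ equations, it is a local complete intersection of pure dimension $n$. It is generically smooth, hence reduced, and all its components dominate $\Sigma^g$.

It remains to show that the generic fibre of the Abel map of $\Sigma^n$ is geometrically irreducible. Let $\Phi$ be the algebraic closure of $\C(\Pic^n\Sigma)$ in $\C(\Sigma^n)$. Each diagonal $x_a=x_{a'}$ dominates $\Pic^n\Sigma$, because $n-1\ge g$. So restriction to this diagonal is defined and injective on $\Phi$, and the corresponding transposition acts trivially on $\Phi$. Thus $\Phi\subset\C(\Sym^n\Sigma)$. The latter field is purely transcendental over $\C(\Pic^n\Sigma)$, so $\Phi=\C(\Pic^n\Sigma)$. $\square$

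In particular, $\Lambda_n$ is integral, flat over $P^\circ$, and of dimension $\dim Q+N$.

Let $\Lambda_n^\circ\subset\Lambda_n$ be the open set where $\Delta_0(y)\ne0$, no point lies on $D$, and the Abel map of $\Sigma^n$ is smooth at $x$. We call an open subset of $\Lambda_n$ {\it large} if it meets every fibre over $P^\circ$. The set $\Lambda_n^\circ$ is large. On it the curve $\Sigma$ is recovered from its singularity data and from $y$ by
$$\lambda_i=H_i(y):=\Delta_i(y)/\Delta_0(y).$$
Therefore $\Lambda_n^\circ$ is a locally closed subvariety of $Q\times S^N$, and its projection $(\Sigma,x,y)\mapsto y$ to $Q\times S^g$ is smooth.

\section{Formal kernels}

\subsection{Definition and uniqueness}

On $Q\times S^N$ consider the sheaf of algebras and the locally free module of rank one
$$\cB=\cO_{\hat Q}\boxtimes\cA^{\boxtimes n}\boxtimes(\cA^{\rm op})^{\boxtimes g},\qquad
\cF=\cO_{\hat Q}\boxtimes\cA^{\boxtimes n}\boxtimes(\cA_\beta^*)^{\boxtimes g}.$$
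We write operators in the variables $x$ on the left, and operators in the variables $y$ on the right.

{\bf Definition 3.1.1.} A {\it formal kernel} on an open set $U\subset\Lambda_n^\circ$ is a sheaf $\cL$ of $\cB$-modules on $U$, flat and complete over $R$, with a homomorphism $v:\cF\to\cL$. We require that $v$ induces an isomorphism $\cF\otimes\cO_U\cong\cL/\h$, and that
\begin{equation}\label{cramer}
\sum_{i=0}^gL_i(x_a)\,v\,\Delta_i(y)=0,\qquad a=1,\dots,n .
\end{equation}

Locally $v$ is a generator of $\cL$, and one can think of it as a WKB series. The equations (\ref{cramer}) alone are far from holonomic: there are only $n$ of them, in $n+g$ variables.

{\bf Theorem 3.1.1.} Two formal kernels on a large open set $U\subset\Lambda_n^\circ$ are isomorphic.

{\bf Proof.} Let $v,v'$ be the two generators, and let $\cJ\subset\cB$ be the local annihilator of $v$. By flatness, $\cJ/\h\cJ$ is the ideal $I$ of $U$. This ideal is closed under the Poisson bracket. Hence $U$ is Lagrangian in the fibres over $Q$, and $a\mapsto\xi_a=\{a,\cdot\}$ identifies $I/I^2$ with $T_{U/Q}$.

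We show by induction that $\cJ v'\subset\h^k\cB v'$ for all $k$. This is clear for $k=1$. Assuming it for $k$, write $av'=\h^k\tilde av'$ for $a\in\cJ$. The restriction of $\tilde a$ to $U$ depends only on $a$ modulo $\h$, and is $\cO$-linear in $a$. So $\alpha(\xi_a)=\tilde a|_U$ defines a form $\alpha\in\Gamma(U,\Omega^1_{U/Q})$. For $a,c\in\cJ$ we have $\h^{-1}[a,c]\in\cJ$ and
$$[a,c]v'=\h^k\big([a,\tilde c]-[c,\tilde a]\big)v'+\h^{2k}[\tilde c,\tilde a]v'
=\h^{k+1}\big(\{a,\tilde c\}-\{c,\tilde a\}\big)v'+O(\h^{k+2}).$$
This says that $\alpha$ is closed.

Both generators satisfy (\ref{cramer}). Hence $\alpha$ vanishes on the Hamiltonian vector fields of the $n$ functions
$$L_0(x_a)+\sum_iH_i(y)L_i(x_a),\qquad a=1,\dots,n .$$
These fields are linearly independent, since each $x_a$ is a smooth point of $\Sigma$ outside $D$. The functions $H_i$ Poisson commute, because their common level sets are open subsets of the Lagrangians $\Sigma^g$. So our fields preserve the $H_i$, and by dimension they span $T_{U/P}$.

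Thus $\alpha$ is closed and vanishes along the fibres of $U\to P^\circ$. This map is smooth and surjective with irreducible fibres, so $\alpha$ is the pullback of a section of $\Omega^1_{P^\circ/Q}$. By (\ref{star}) and (\ref{cot}) there are no non-zero sections. Hence $\alpha=0$, which completes the induction. We obtain $\cJ v'=0$, and by symmetry the two annihilators coincide. $\square$

\subsection{The moduli space of modules}

Let $T$ be a scheme of finite type over some $R/\h^k$. A {\it framed family} over $T$ is a $T$-flat coherent $\cO_T\boxtimes\cA$-module $\cE$ with a surjection onto $\cO_T\boxtimes\hat u$, such that every closed fibre of $\cE$ is a torsion-free sheaf of rank one and Euler characteristic $1-g$ on a curve from $P^\circ$.

If $\h=0$ on $T$, such families are classified by the relative compactified Jacobian $\bar J\to P^\circ$ \cite{AK}. Indeed, the Fitting support gives the family of curves, and the framing trivializes the sheaf at $u$.

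{\bf Proposition 3.2.1.} Framed families are represented by a smooth formal $R$-scheme $M$ with reduction $\bar J$.

{\bf Proof.} Let $E$ be a closed fibre, and let $E'$ be the kernel of the framing. The deformations of $E$ are governed by $\Ext^\bullet(E,E)$ \cite{Lo}, and those of the framed sheaf by $\Ext^\bullet(E,E')$. We have
$$\Hom(E,E')=0,\qquad \Ext^2(E,E')=\Hom(E',E\otimes\omega_S)^*=0 .$$
In both cases a non-zero map would be injective, which is excluded by the Euler characteristics and $b\ge3$. Hence $\bar J$ is smooth, its tangent bundle is the relative $\Ext^1$, and this $\Ext^1$ commutes with base change.

Over an affine open subset of $\bar J$, choose a smooth formal lift. The universal family lifts to it, since the obstruction groups vanish. Now consider a square-zero extension of affine schemes whose ideal is killed by $\h$. The extensions of a morphism to our lift, and the extensions of the induced framed family, are torsors over the same group, and pullback is equivariant. By induction on the power of $\h$, the lift represents framed families over the chosen open set. These local solutions glue canonically, since framed families have no automorphisms. $\square$

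The next lemma plays the role of the Fuchs relation.

{\bf Lemma 3.2.1.} Let $\cE$ be any flat family of coherent $\cA$-modules over $T$. Locally on $T$, the line bundle $\det(\cO_{\hat D}\otimes^L_\cA\cE)$ is the pullback of a line bundle on $\hat D$. The latter depends only on the class of the fibres of $\cE$ in $K_0(S)$.

{\bf Proof.} The surface $S$ has a full exceptional collection of line bundles \cite[Theorem 5.6]{HP}. Lift them to $\cA$-modules $G_j$. Starting from $\cE$, take successively the cones of the evaluation maps from $R\Hom(G_j,\cdot)\boxtimes G_j$. The last cone vanishes on all closed fibres, so it is zero. Hence $\cE$ is an iterated extension of complexes $C_j\boxtimes G_j$ with $C_j$ perfect on $T$. The ranks of the $C_j$ are determined by the class in $K_0(S)$. Now take determinants. $\square$

Let $\cE$ be the universal family on $M$. Locally it is the cokernel of an injective square matrix, because this is true modulo $\h$. The determinant of this matrix modulo $\cI$ defines a relative divisor on $M\times\hat D$, which passes through $\hat u$. By Lemma 3.2.1 it belongs to the same linear system as the divisors of operators. We obtain a morphism
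$$\mu:M\to\hat Q,$$
which assigns to a module its singularity data.

The modules $\cA/\cA L$ form a framed family over $\hat P^\circ$. This gives a closed embedding $\iota:\hat P^\circ\to M$ over $\hat Q$, which lifts the zero section of $\bar J$.

{\bf Lemma 3.2.2.} The normal bundle $\mathcal N$ of $\iota$ satisfies $\det\mathcal N\cong\cO(-g)$.

{\bf Proof.} Near the zero section, $R\Gamma(S,\cE)$ is represented by a complex $\cO_M\to\cO_M^g$, given by functions $t_1,\dots,t_g$. Modulo $\h$ they generate the ideal of the zero section, because $H^0(\cO_\Sigma)\otimes H^1(\cO_\Sigma)\to H^1(\cO_\Sigma)$ is an isomorphism. They vanish on $\hat P^\circ$, where $\cE$ has the section $1$. By flatness they generate the ideal of $\hat P^\circ$. Therefore $\mathcal N=\mathcal Hom(H^0(\iota^*\cE),H^1(\iota^*\cE))$. The resolution
$$0\to\cO(-1)\boxtimes\cA_\beta\to\cO\boxtimes\cA\to\iota^*\cE\to0$$
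gives $H^0=\cO$ and $H^1=\cO(-1)\otimes H^2(S,\cA_\beta)\cong\cO(-1)^{\oplus g}$. $\square$

\subsection{Construction of the kernel}

We use the following result of Arinkin \cite[Theorem 10 and Corollary 9]{Ar}, which for smooth curves is due to Mumford. Consider a family of integral curves of genus $g$ with planar singularities, and let $J\subset\bar J$ be its Jacobian. Then the direct image to $J$ of the Poincar\'e bundle on the fibre product of $J$ and $\bar J$ is a line bundle on the zero section, placed in degree $g$. Moreover, the dualizing sheaf of each fibre of $\bar J$ is trivial.

{\bf Theorem 3.3.1.} There is a sheaf $\cL_n$ of $\cB$-modules on the whole of $\Lambda_n$, flat and complete over $R$, with a homomorphism $v_n:\cF\to\cL_n$ inducing $\cF\otimes\cO_{\Lambda_n}\cong\cL_n/\h$. It satisfies (\ref{cramer}). For any $g$ of the variables $x$, denoted by $z$, it also satisfies
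\begin{equation}\label{second}
\Delta_0(z)\,v_n\,\Delta_i(y)=\Delta_i(z)\,v_n\,\Delta_0(y).
\end{equation}

{\bf Proof.} Let $\cE^\vee=\mathcal Ext^1(\cE,\cO_M\boxtimes\cA)$. This is an $M$-flat family of right modules. Put
$$\cV=\cE^{\boxtimes n}\boxtimes(\cE^\vee)^{\boxtimes g}\qquad\text{on }M\times S^N,$$
with tensor products over $\cO_M$. It is a $\cB$-module by means of $\mu$. Let $\pi$ be the map of underlying topological spaces $M\times S^N\to P^\circ\times S^N$. We consider direct images over $X_n$, first modulo $\h^k$ and then in the limit.

Modulo $\h$, and up to a line bundle on $X_n$, the sheaf $\cV$ is $\bigotimes\cE_{x_a}\otimes\bigotimes\cE_{y_j}^{-1}$. Since $\cE_u$ is trivialized, this is the pullback of the Poincar\'e bundle under the map
$$X_n\to J,\qquad(\Sigma,x,y)\mapsto\cO_\Sigma\Big(\sum x_a-\sum y_j-(n-g)u\Big).$$
The preimage of the zero section is $\Lambda_n$, and it has codimension $g$ by Lemma 2.3.1. By Arinkin's theorem and base change, $R\pi_*(\cV/\h)$ is a line bundle on $\Lambda_n$ placed in degree $g$. Induction on $k$ shows that $R\pi_*(\cV/\h^k)$ is concentrated in degree $g$. It also shows that
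$$\cL_n=\varprojlim R^g\pi_*(\cV/\h^k)$$
is flat, and that its reduction is this line bundle.

The sheaf $\cV$ is flat over $M$. So its local cohomology along $\hat P^\circ$ vanishes below degree $g$, and in degree $g$ it contains $\iota^*\cV\otimes\det\mathcal N$. Forgetting supports gives a $\cB$-linear Gysin map
$$\gamma:\ \iota^*\cV\otimes\det\mathcal N\to\cL_n .$$
The module $\iota^*\cE$ is a quotient of $\cO\boxtimes\cA$, and $\iota^*\cE^\vee$ is a quotient of $\cO(1)\boxtimes\cA_\beta^*$. By Lemma 3.2.2 the twists cancel, and the generators give a map $e:\cF\to\iota^*\cV\otimes\det\mathcal N$. We put $v_n=\gamma(e)$.

At a point of $\Lambda_n$ the fibre of $\cL_n/\h$ is $H^g(\bar J_\Sigma,\cO)$, and $v_n$ is the class of the smooth point $0\in\bar J_\Sigma$. This class is non-zero because the dualizing sheaf is trivial. So $v_n$ generates $\cL_n/\h$.

Finally, $L_\lambda(x_a)e=0$ and $eL_\lambda(y_j)=0$. By Lemma 2.2.2,
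$$e\,\Delta_i(y)=\lambda_i\,e\,\Delta_0(y),\qquad \Delta_i(z)\,e=\lambda_i\,\Delta_0(z)\,e .$$
Hence $e$ satisfies (\ref{cramer}) and (\ref{second}), and so does $v_n$. $\square$

The restriction of $(\cL_n,v_n)$ to $\Lambda_n^\circ$ is the unique formal kernel. By uniqueness, the annihilator of $v_n$ is stable under $\fS_n\times\fS_g$. So this group acts on the kernel and fixes $v_n$.

\section{Holonomicity}

\subsection{Complete curves on the semi-classical kernel}

Let $\overline\Lambda_n$ be the closure of $\Lambda_n$ in $P^\circ\times S^N$. The added points lie over nodal curves.

{\bf Lemma 4.1.1.} For a nodal $\Sigma\in P^\circ$, the fibre of $\overline\Lambda_n\setminus\Lambda_n$ over $\Sigma$ has dimension at most $n-1$.

{\bf Proof.} We begin with a remark. Let $C$ be a smooth projective curve of genus $p$, and consider a map $C^m\to\Pic C$ of the form $\sum\pm c_i$. We claim that its fibres have dimension at most $\max(m-p,m/2)$.

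To see this, stratify $C^m$ according to coincidences of points. On a stratum, let $j$ be the number of distinct points of total weight zero, and let $\nu\le m-2j$ be the number of the other points. Let $Z$ be the reduced sum of these $\nu$ points. The kernel of the differential has dimension $j+h^0(\cO(Z))-1$. By Riemann--Roch and Clifford's theorem this is at most $j+\max(\nu-p,\nu/2)$, which proves the claim.

Now take a point of $\overline\Lambda_n\setminus\Lambda_n$ over $\Sigma$. Represent it as the limit of an arc in $\Lambda_n$ whose generic curve is smooth. Suppose that exactly one of the $N$ points tends to the node. Along the punctured arc, the ideal sheaf of this point is isomorphic to a line bundle formed from the other points and $u$. The limit of the first family is not invertible, while the limit of the second is. This contradicts the separatedness of the compactified Jacobian.

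So only $m\le N-2$ of the limit points are smooth. Scale the rational function which gives the linear equivalence so that it has a non-zero limit on $\Sigma$. Pull this limit back to the normalization of $\Sigma$, which has genus $g-1$. We see that the signed sum of the $m$ smooth points is equivalent to $(n-g)u$ plus an integral combination of the two preimages of the node. There are countably many such classes. By the remark, each of them gives a set of dimension at most
$$\max\big(N-2-(g-1),\ (N-2)/2\big)=n-1 .\qquad\square$$

{\bf Lemma 4.1.2.} For any line bundles $H,G$ on $Q\times S^N$ we have
$$\dim H^0(\Lambda_n,G\otimes H^k)=O(k^{\dim Q+N}).$$

{\bf Proof.} By (\ref{star}), a general line in $P$ lies in $P^\circ$. Its preimage in $\overline\Lambda_n$ is a projective variety of dimension $n+1$, and it is irreducible by Bertini's theorem. By Lemma 4.1.1 its part outside $\Lambda_n$ has dimension at most $n-1$. Cutting it by $n$ general hyperplanes in a fixed projective embedding, we get a complete irreducible curve contained in $\Lambda_n$.

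These curves have bounded degree with respect to $H$ and $G$, and two general points of $\Lambda_n$ lie on one of them. We finish by the classical argument of Poincar\'e and Siegel. Fix a general smooth point of $\Lambda_n$. There is a constant $c$ such that a section of $G\otimes H^k$ vanishing there to order greater than $c(k+1)$ vanishes on all our curves through this point, and hence vanishes identically. So a section is determined by its jet of order $c(k+1)$. Since $\dim\Lambda_n=\dim Q+N$, the lemma follows. $\square$

\subsection{The module generated by the kernel}

Let $\cJ\subset\cF$ be the largest coherent submodule on $Q\times S^N$ which is killed by $v_n$, and put $\cK_n=\cF/\cJ$. Thus $\cJ$ consists of the equations for $v_n$ with globally defined algebraic coefficients. It is saturated with respect to $\h$, so $\cK_n$ is flat over $R$. Since $\Lambda_n$ is integral, an equation holds on $\Lambda_n$ as soon as it holds at the generic point.

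Let $f$ be an $R$-point of $\hat Q$. Restriction to $f$ gives a flat sheaf $\cL_n^f$ on the fibre $\Lambda_n^f$ of $\Lambda_n\to Q$. We define the coherent module $\cK_n^f$ on $S^N$ from it in the same way. We call a coherent module on $S^N$ {\it holonomic} if its support has dimension at most $N$.

{\bf Theorem 4.2.1.} The module $\cK_n^f$ is holonomic whenever the reduction of $f$ lies in a certain dense open subset of $Q$.

{\bf Proof.} Let $H$ be ample on $Q\times S^N$, and let $\cB_k$ be a locally free $\cB$-module lifting $H^{-k}$. The $R$-module $\Hom(\cB_k,\cL_n)$, taken on $\Lambda_n$, is torsion-free and $\h$-adically separated. Its reduction embeds into $H^0(\Lambda_n,(\cF/\h)\otimes H^k)$. By Lemma 4.1.2 it is therefore free of rank $O(k^{\dim Q+N})$.

For large $k$, Serre vanishing gives
$$\Hom(\cB_k,\cK_n)=\Hom(\cB_k,\cF)/\Hom(\cB_k,\cJ),$$
and this module is free of rank $h^0((\cK_n/\h)\otimes H^k)$. By the definition of $\cJ$ it embeds into $\Hom(\cB_k,\cL_n)$. Hence the Hilbert polynomial of $\cK_n/\h$ has degree at most $\dim Q+N$. So the fibre of the support of $\cK_n$ over a general point of $Q$ has dimension at most $N$. It remains to note that $\cK_n^f$ is a quotient of the restriction of $\cK_n$ to $f$. $\square$

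The support of $\cK_n^f$ contains the closure of $\Lambda_n^f$, which is therefore one of its irreducible components.

\section{Multiplication formulas}

In this section $f$ is as in Theorem 4.2.1, and $p:S^n\times S^g\to S^n$ is the projection.

\subsection{Scalar equations}

{\bf Theorem 5.1.1.} Let $L_\lambda$, $\lambda\in R^g$, be an operator with singularity data $f$ and spectral curve $\Sigma\in P^\circ$. Put $E=\cA/\cA L_\lambda$. Then $1\mapsto\kappa=v_n\Delta_0(y)\otimes1$ defines an embedding
$$E^{\boxtimes n}\hookrightarrow p_*\big(\cK_n^f\otimes_{\cA^{\boxtimes g}}E^{\boxtimes g}\big).$$

{\bf Proof.} By Lemma 2.2.2 and (\ref{cramer}), with $\lambda_0=1$,
$$L_\lambda(x_a)\kappa=\sum_iL_i(x_a)v_n\otimes\lambda_i\Delta_0\cdot1=\sum_iL_i(x_a)v_n\Delta_i\otimes1=0 .$$
So the map is well defined.

Compose it with the map to $\cL_n^f\otimes E^{\boxtimes g}$ on $\Lambda_n^\circ$. In the fibre over $f$, the projection $\Lambda_n^\circ\to S^g$ is smooth, and the preimage of $\Sigma^g$ is $\Lambda^\circ_{n,\Sigma}$. Hence this tensor product is flat over $R$, and its reduction is a line bundle on $\Lambda^\circ_{n,\Sigma}$. The reduction of $\kappa$ is a generator, since $\Delta_0(y)\ne0$. As $\Lambda^\circ_{n,\Sigma}$ dominates the integral variety $\Sigma^n$, the composite map is injective modulo $\h$. Therefore it is injective. $\square$

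\subsection{Associativity}

Let $n,m>g$ and $l=n+m-g$. We use the variables $(x;z)$ for $\cL_n$ and $(z,x';y)$ for $\cL_m$. Here $z$ consists of $g$ points and $x'$ of $m-g$ points. Put
$$\widetilde\Lambda=\Lambda_n^\circ\times_{Q\times S^g}\Lambda_m^\circ ,$$
where the fibre product identifies the variables $z$. Since $\Delta_0(z)\ne0$, the two spectral curves coincide, so $\widetilde\Lambda$ maps to $\Lambda_l$. On any $\Sigma\in P^\circ$, a general $x$ determines $z$ up to a permutation. Hence $\widetilde\Lambda$ is an $\fS_g$-torsor over a large open set $U\subset\Lambda_l^\circ$.

The projection of $\Lambda_n^\circ$ to $Q\times S^g$ is smooth. So the tensor product of $\cL_n$ and $\cL_m$ over $\cO_{\hat Q}\boxtimes\cA^{\boxtimes g}$ is flat, and its reduction is a line bundle on $\widetilde\Lambda$. Let $\cL_m\circ\cL_n$ be the anti-invariant part of its direct image to $U$. This is the algebraic form of the stationary phase integral over $z$. It contains the vector
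$$w=v_n(x;z)\,\Delta_0(z)\otimes v_m(z,x';y).$$

{\bf Theorem 5.2.1.} There is an isomorphism $\cL_m\circ\cL_n\cong\cL_l|_U$ which takes $w$ to $v_l$. In particular, $w$ is symmetric in all $l$ variables $x,x'$.

{\bf Proof.} The reduction of $\cL_m\circ\cL_n$ is a line bundle on $U$. It is generated by $w$, since $\Delta_0(z)$ is anti-invariant and nowhere zero. The equations (\ref{cramer}) for the variables $x'$ follow from those for $v_m$. For a variable $x_a$ we use (\ref{second}) for $v_m$ and then (\ref{cramer}) for $v_n$:
\begin{align*}
\sum_iL_i(x_a)\,w\,\Delta_i(y)&=\sum_iL_i(x_a)v_n\otimes\Delta_0(z)v_m\Delta_i(y)\\
&=\sum_iL_i(x_a)v_n\Delta_i(z)\otimes v_m\Delta_0(y)=0 .
\end{align*}
Thus $(\cL_m\circ\cL_n,w)$ is a formal kernel on $U$, and Theorem 3.1.1 applies. $\square$

The isomorphism restricts to the fibre over $f$. So every algebraic equation satisfied by $w$ is satisfied by $v_l$.

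{\bf Remark 5.2.1.} The case $n=m=g+1$ is the axiom of a generalized product \cite[Definition 4.1.1]{KO}. The case $n=m=2g$ says that $v_{2g}\Delta_0$ is the kernel of a commutative associative product on symmetric functions of $g$ variables.

\subsection{General modules}

Let $E$ be an $R$-flat coherent $\cA$-module with singularity data $f$, whose reduction is a line bundle of degree zero on a smooth curve $\Sigma\in P^\circ$. Such modules depend on $2g$ parameters, and the modules $\cA/\cA L_\lambda$ form a Lagrangian-sized subfamily with $g$ parameters. The submodule $\cI E$ coincides with $E$ outside $D$.

{\bf Theorem 5.3.1.} Let $\Sigma$ be general in the fibre of $P^\circ$ over $f$. For every such $E$ there is a homomorphism
$$H^0Rp_*\big(\cK_n^f\otimes^L_{\cA^{\boxtimes g}}(\cI E)^{\boxtimes g}\big)\to E^{\boxtimes n}$$
which is surjective at the generic point of $\Sigma^n$.

{\bf Proof.} {\bf 1.} We first construct a trace. Put $F=E/\cI E$, a perfect complex on $\hat D$. The group $\Ext^2(E,E)$ vanishes, since it vanishes modulo $\h$. Hence
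$$\Ext^2(E,\cI E)=\operatorname{coker}\big(\Ext^1(E,E)\to\Ext^1_{\hat D}(F,F)\big).$$
The trace $\Ext^1_{\hat D}(F,F)\to H^1(\cO_{\hat D})\cong R$ is the differential of the determinant \cite[Section 4.5]{HL}. By Lemma 3.2.1 it vanishes on the image of $\Ext^1(E,E)$. It is surjective, because modulo $\h$ it is Serre dual to the inclusion of the scalars in the endomorphisms of $F$. We obtain a map
$$\tau:\ R\Gamma(S,E^\vee\otimes^L\cI E)=R\Hom(E,\cI E)[1]\to R[-1].$$
Its reduction is a non-zero multiple of the trace of Serre duality.

{\bf 2.} Let $B$ be an affine open set of smooth curves in the fibre of $P^\circ$ over $f$, with $\Sigma\in B$. Let $M_B$ be the part of $\mu^{-1}(f)$ lying over $B$. Let $\cL_B$ be the direct image to $S^N$ of the restriction of $\cL_n^f$ over $B$. The proof of Theorem 3.3.1 shows that the derived direct image of $\cV$ from $M_B\times S^N$ to $S^N$ is $\cL_B[-g]$. The module $E$ admits a framing, so it is an $R$-point of $M_B$. Evaluation at this point gives
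$$c:\ \cL_B[-g]\to E^{\boxtimes n}\boxtimes(E^\vee)^{\boxtimes g}.$$
Write $\mathcal C(\cdot)=Rp_*(\,\cdot\otimes^L(\cI E)^{\boxtimes g})$. The maps $v_n$, $c$ and $\tau^{\otimes g}$ give
\begin{equation}\label{chain}
\mathcal C(\cK_n^f)\to\mathcal C(\cL_B)\to E^{\boxtimes n}.
\end{equation}
Let $\xi$ and $\zeta$ be the generic points of $\Sigma^n$ and of $\Lambda_{n,\Sigma}$. We show that both arrows are surjective on $H^0$ at $\xi$.

{\bf 3.} Over a neighbourhood of $\xi$, the point $x$ determines the spectral curve and the unordered points $y$. So there $\cL_B$ is coherent and supported on $\Lambda_n^\circ$. As in Theorem 5.1.1, the stalk of $\mathcal C(\cL_B)$ at $\xi$ is the flat module $(\cL_n^f\otimes(\cI E)^{\boxtimes g})_\zeta$, placed in degree zero.

The reduction of $E^{\boxtimes n}$ at $\xi$ is a one-dimensional vector space over $\C(\xi)$. So it is enough to show that the second arrow in (\ref{chain}) is non-zero modulo $\h$. By Serre duality on $S^g$, this follows if $c$ is non-zero modulo $\h$ at $\zeta$.

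Let $X^f$ be the fibre of $X_n$ over $f$, which is a smooth subvariety of $S^N$ near $\zeta$. On the derived fibres at $\zeta$, in degree zero, the reduction of $c$ is the composition
$$\Tor_g^{S^N}\big(\cO_{\Lambda_n^f},\C(\zeta)\big)\to\Tor_g^{X^f}\big(\cO_{\Lambda_n^f},\C(\zeta)\big)=H^0(\bar J_\Sigma,\cO)\otimes\C(\zeta)\to\C(\zeta).$$
The first map is the surjection between the $g$-th exterior powers of the conormal spaces. The equality is base change, and the last map is evaluation at a point. So the composition is non-zero.

{\bf 4.} Since $\cK_n^f$ is holonomic and $\Sigma$ is general, $\zeta$ lies on only one component of its support, namely the closure of $\Lambda_n^f$. Hence, after localization at $\xi$, the point $\zeta$ is open and closed in the support of $\cK_n^f\otimes^L(\cI E)^{\boxtimes g}$. So $(\cK_n^f\otimes(\cI E)^{\boxtimes g})_\zeta$ is a direct summand of $H^0\mathcal C(\cK_n^f)_\xi$. It maps onto $(\cL_n^f\otimes(\cI E)^{\boxtimes g})_\zeta$, because $v_n$ generates $\cL_n^f$ at $\zeta$. $\square$

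\section{Examples}

In this section $\mathbb F=\C(\!(\h)\!)$.

\subsection{The case of $q$-difference equations}

{\bf Proof of Theorem 1.2.1.} Let $(S,\beta)$ be the polarized toric surface of $\Pi$, and put $q=e^\h$. The $q$-twisted semigroup algebras of the cones at the vertices, completed and localized, glue to a quantization $\cA$. The curve $D$ is the toric boundary. We take for $\cA_\beta$ the fractional ideal for which $\Hom(\cA_\beta,\cA)$ is spanned by the monomials in $\Pi$. Then $W$ is spanned by the interior monomials.

Choose $\hat u$ with a general transcendental coordinate on the component of $D$ given by a side of length at least $2$. Lemma 2.2.1 gives (\ref{star}). Then choose $L_0\in V$ very generally, with zero interior coefficients. The pairs consisting of a boundary polynomial and one of its roots on the chosen side form an irreducible variety, which dominates the space of boundary polynomials. Hence $q$ and the coefficients $f_{ij}\in\mathbb F$ are algebraically independent over $\Q$.

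Let $K_n$ be the bimodule over the quantum tori with coefficients in $\mathbb F$ which is generated by $v_n$ in the generic stalk of $\cL_n^f[\h^{-1}]$. Laurent polynomials of degree at most $k$ extend to sections on $S^N$ with poles of order $O(k)$ along the boundary. So property {\bf 1} follows from Theorem 4.2.1.

The calculation in the proof of Theorem 5.1.1 shows that the map in property {\bf 2} is well defined. For $\lambda$ with general reduction, the same proof shows that its composition with the map to the generic stalk of $(\cL_n^f\otimes E^{\boxtimes g})[\h^{-1}]$ is injective. Property {\bf 3} follows from Theorem 5.2.1, by mapping the tensor product to the generic stalk.

It remains to pass from $\mathbb F$ to $\C$. The modules $K_n$ are finitely presented, so they are all defined over a countable subfield $\mathbb F_0\subset\mathbb F$ containing $q$ and the $f_{ij}$. Choose a general $\lambda\in\C^g$ which is algebraically independent over $\mathbb F_0$. Properties {\bf 1}--{\bf 3} descend to $\mathbb F_0(\lambda)$, and they are preserved by field extensions. We can embed $\mathbb F_0$ into $\C$ so that $q$ and the $f_{ij}$ go to the prescribed algebraically independent numbers. The embedding extends to $\mathbb F_0(\lambda)$ with $\lambda$ sent to any tuple that is algebraically independent over the image. $\square$

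\subsection{The case of elliptic difference equations}

Let $A$ be the Sklyanin algebra with generators $X_i$, $i\in\Z/3$, and relations
$$X_iX_{i+1}-aX_{i+1}X_i=cX_{i+2}^2 .$$
For general $a,c$ it has the Hilbert series of a polynomial ring in three variables. It also has a central cubic element $\Theta$, which kills all point modules \cite{ATV}. Modules over noncommutative surfaces of this kind correspond to symmetric elliptic difference equations \cite{OR,Ra}.

Let $d\ge3$ and $g=(d-1)(d-2)/2$. Take $L_0\in A_d$, and let $L_1,\dots,L_g$ be a basis of $\Theta A_{d-3}$.

{\bf Theorem 6.2.1.} Let $a$, $c$ and the coefficients of $L_0$ in the basis of ordered monomials be algebraically independent over $\Q$. Then the conclusions of Theorem 1.2.1 hold with $A$ in place of $A_q$. Here $K_n$ is $\Z^{n+g}$-graded, and holonomic means that its component of degree $(k,\dots,k)$ has dimension $O(k^{n+g})$.

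{\bf Proof.} Put $a=1+\h s$ and $c=\h t$ with very general $s,t\in\C$. The algebra $A$ over $R$ is flat, because its special and generic fibres have the same Hilbert series. Its completed localizations give a quantization $\cA$ of $\P^2$, together with invertible bimodules $\cA(k)$ such that $H^0(\cA(k))=A_k$. The curve $D$ is a smooth cubic.

Scale $\Theta$ so that it is integral and non-zero modulo $\h$. It vanishes at all $R$-points of $\hat D$, since they give point modules. Hence it generates $\cI$. Taking $\cA_\beta=\cA(-d)$, we get $W=\Theta A_{d-3}$.

Choose $\hat u$, and then $L_0\in V$, very generally. Let $K_n$ be the multigraded module generated by $v_n$ in the direct sum of the generic stalks of all twists of $\cL_n^f[\h^{-1}]$. The rest of the argument of Section 6.1 applies without change. $\square$

\subsection{The case of differential equations}

{\bf Example 6.3.1.} Let $c(x)$ be a non-zero polynomial of degree at most $2$. The algebra with the relation $[p,x]=\h c(x)$, homogenized by a central variable, gives a quantization of $\P^2$. The line at infinity is a component of $D$, and its points lift to $\hat D$. So the results of Sections 3--5 apply to operators of any total degree $r\ge3$.

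For $c=1$ these are the general elements of degree $r$ of the Weyl algebra. For $c=x(x-1)$ we have $p=\h x(x-1)\,d/dx$, and we obtain the general Fuchsian equation of order $r$ with three singular points. It has $(r-1)(r-2)/2$ accessory parameters. The case $r=3$ is the family considered in \cite[Section 5.5]{KO}.

\end{document}
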